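# Small Divisors, Nonlocal Symmetries and Linearizability of the Generalized Fisher Type Nonlinear Diffusion Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This letter determines the flat tori on which the generalized Fisher equation with modified diffusion is analytically conjugate, near $u=0$, to the linear heat equation. For $m\ne2$, a conjugacy in the Wiener algebra exists if and only if the scalar products of the wave vectors are commensurate and the resulting modulus is a Brjuno number. The same condition characterizes the existence of an infinite dimensional family of symmetries labelled by solutions of the heat equation. The result holds in (1+1), (2+1) and all higher dimensions, with one exception. For the classical Fisher equation in (1+1) dimensions, we show that the Brjuno condition is sufficient and that a weaker arithmetic condition is necessary.

---

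The reaction-diffusion equation in $n$ space dimensions
$$u_t-\triangle u-\frac{m}{1-u}(\nabla u)^2-u(1-u)=0,\qquad m\in\mathbb R,\tag{1}$$
includes Fisher's equation ($m=0$) and a model of growing bacterial colonies [1]. For $m=2$ the substitution $u=\chi/(1+\chi)$ reduces it [2] to
$$\chi_t=\mathcal L\chi,\qquad \mathcal L=\triangle+1.\tag{2}$$
Bindu, Senthilvelan and Lakshmanan [3,4] found that for $n=1,2$ only $m=2$ passes the Painlevé test (see also [5]). They also found that only $m=2$ has an infinite family of point symmetries, namely $c(1-u)^2\partial_u$ with $c$ a solution of eq.(2). These tests leave nonlocal transformations open. Such transformations have been obtained from infinite dimensional versions of Siegel's theorem by Nikolenko [6] and Zehnder [7], and more recently in [8,9], under sufficient conditions of Diophantine type. For holomorphic maps of one variable the exact condition is known. Brjuno's condition is sufficient [10], and it is necessary for quadratic polynomials [11] and, by recent work, for all polynomials [12] and rational maps [13]. We know of no such result for a given partial differential equation. In this letter we prove one for eq.(1). Sufficiency is an adaptation of known methods, and the main new point is necessity.

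Let $x$ range over a flat torus with lattice of wave vectors $\Gamma$. Let $\mathcal A$ be the Wiener algebra of complex functions $\psi=\sum_{k\in\Gamma}a_ke^{ik\cdot x}$, with norm $\|\psi\|=\sum|a_k|$. In the variable $z=\int_0^u(1-s)^{-m}ds$, eq.(1) becomes
$$z_t=\mathcal Lz+G(z),\qquad G=u(1-u)^{1-m}-z=\sum_{r\ge2}\frac{f_r}{r!}z^r,\tag{3}$$
with $f_2=m-2$ and $f_3=m(2-m)$. The mild solutions of eq.(3) define a flow $\varphi_t$, $0\le t\le1$, which is holomorphic near $0\in\mathcal A$.

We call the torus *commensurate* if the numbers $2k\cdot l$, for $k,l\in\Gamma$, generate a discrete group. We then write this group as $\theta^{-1}\mathbb Z$ with $\theta>0$. A circle of length $L$ has $\theta=L^2/8\pi^2$. An irrational $\theta$ with continued fraction denominators $q_j$ is a Brjuno number if
$$B(\theta)=\sum_j\frac{\log q_{j+1}}{q_j}<\infty.\tag{4}$$
Write $\delta(x)=\operatorname{dist}(x,\mathbb Z)$. Condition (4) is equivalent to $\sum_j2^{-j}\max_{1\le q\le2^j}\log(1/\delta(q\theta))<\infty$ [10]. It is therefore unchanged when $\theta$ is multiplied by a positive rational.

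Consider the following properties. In the first two, the identities are required near $0$ and for $0\le t\le1$.

**(A)** There is a holomorphic map $\Phi(\psi)=\psi+O(\|\psi\|^2)$ of $\mathcal A$ with $\varphi_t\circ\Phi=\Phi\circ e^{t\mathcal L}$.

**(B)** There is a holomorphic family of bounded operators $\Xi(u)$ on $\mathcal A$, with $\Xi(0)=1$, such that $D\varphi_t(u)\,\Xi(u)=\Xi(\varphi_tu)\,e^{t\mathcal L}$. In other words, $X_c=\Xi(u)c\,\partial_u$ is a symmetry for every solution $c$ of eq.(2).

**(C)** The torus is commensurate and $\theta$ is a Brjuno number.

Properties (A) and (B) do not depend on whether $u$ or $z$ is used. For $m=2$ they hold on every torus. Our result is the following.

> *Let $m\ne2$. If $(m,n)\ne(0,1)$, then (A), (B) and (C) are equivalent. If $(m,n)=(0,1)$, then (A) and (B) are equivalent, they follow from (C), and they imply that $\theta$ is irrational with $\sup_j q_j^{-1}\log q_{j+1}<\infty$.*

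We begin with the equivalence of (A) and (B), which is a nonlocal form of the familiar passage from symmetries to linearization used in [4]. Given $\Phi$, put $\Xi(\Phi(\psi))=D\Phi(\psi)$. Conversely, given $\Xi$, let $\Phi(\psi)$ be the value at $s=1$ of the solution of $du/ds=\Xi(u)\psi$ with $u(0)=0$. By (B), $\varphi_t(u(s))$ solves the same problem with $\psi$ replaced by $e^{t\mathcal L}\psi$. This gives (A).

Suppose now that (A) holds. The relation $\Phi^{-1}\circ\varphi_t=e^{t\mathcal L}\Phi^{-1}$ is linear in $\Phi^{-1}$. We may therefore average $\Phi^{-1}$ over translations, and assume that $\Phi$ commutes with them. In the variable $z$ its Taylor series is then
$$\Phi(\psi)=\sum_SC(S)\,a^Se^{ik_S\cdot x},\qquad C(\{k\})=1.\tag{5}$$
Here $S$ runs over nonempty finite multisets of wave vectors, $k_S$ is the sum of the elements of $S$, and $a^S=\prod_{k\in S}a_k$. We write unions of multisets additively. Substituting $\Phi(e^{t\mathcal L}\psi)$ in eq.(3) gives, for $S=\{k_1,\dots,k_N\}$ with $N\ge2$,
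$$d(S)C(S)=[a^S]\,G\Big(\sum_TC(T)a^T\Big),\qquad d(S)=N-1+2\sum_{i<j}k_i\cdot k_j,\tag{6}$$
where $[a^S]$ extracts a coefficient. By Cauchy's inequality there is $\rho\in(0,1]$ such that
$$|C(S)a^S|\le1\qquad\text{whenever}\quad\sum|a_k|\le\rho.\tag{7}$$

To prove that (C) implies (A), note that $|d(S)|\ge\delta((N-1)\theta)/\theta>0$, so that eq.(6) defines the $C(S)$. We use Davie's lemma [14], in the form of [15, Lemma B.4]. It provides a superadditive function $H\ge0$ on the nonnegative integers, with $H(0)=0$, such that
$$-\log|e^{2\pi ij\theta}-1|\le H(j)-H(j-1),\qquad H(j)\le j\,(B(\theta)+\text{const}).$$
Let $b_N$ be the supremum of $\sum_{|S|=N}|C(S)a^S|$ over $\|\psi\|\le1$. Then $b_1=1$, and eq.(6) gives
$$b_N\le2\pi\theta\,e^{H(N-1)-H(N-2)}\sum_{r\ge2}\frac{|f_r|}{r!}\sum_{N_1+\dots+N_r=N}b_{N_1}\cdots b_{N_r}.$$
Let $s=\sum_{N\ge1}s_N\zeta^N$ be the analytic solution of $s=\zeta+2\pi\theta\sum_{r\ge2}|f_r|s^r/r!$. Since $\sum_iH(N_i-1)\le H(N-2)$, induction gives $b_N\le s_Ne^{H(N-1)}$. Hence the series (5) converges on a ball. By eq.(6) it satisfies (A) for trigonometric polynomials, and by density for all small $\psi$.

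In the original variable, this transformation reads
$$u=\chi+\frac12\sum_{k,l}\Big(\frac{m-2}{1+2k\cdot l}-m\Big)\chi_k\chi_l\,e^{i(k+l)\cdot x}+\cdots,\tag{8}$$
where $\chi=\sum\chi_ke^{ik\cdot x}$ solves eq.(2). It preserves real functions, and it is nonlocal when $m\ne2$. The associated $X_c$ are the images of the symmetries $c\,\partial_\chi$ of eq.(2). They therefore commute with one another, and satisfy $[\partial_t,X_c]=X_{c_t}$ and $[\partial_x,X_c]=X_{c_x}$, as the point symmetries do for $m=2$ [3].

From now on we assume (A), with $m\ne2$. A first restriction comes from a single small divisor, in the spirit of Cremer [16]. The variable $v=u/(1-u)$ satisfies
$$v_t=\mathcal Lv+(m-2)\frac{(\nabla v)^2}{1+v}.$$
Let $\tilde C$ denote the coefficients (5) in this variable. They obey a bound of the form (7). If $|S|\ge2$ and $S$ has at most one nonzero element, then $\tilde C(S)=0$. So if $S$ consists of $q-1$ zeros and two vectors with $k\cdot l<0$, then
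$$(q+2k\cdot l)\,\tilde C(S)=(-1)^q(m-2)\,2k\cdot l.$$
Take the three amplitudes equal to $\rho/3$. We obtain an $\epsilon>0$ such that
$$|q+2k\cdot l|\ge\epsilon^q\qquad\text{for all }q\ge1\text{ and }k,l\in\Gamma.\tag{9}$$

The case $q=1$ shows that no group $2k\cdot\Gamma$ is dense. Thus the Gram matrix of $\Gamma$ sends each integer vector to a real multiple of a rational vector. Apply this to the basis vectors and to their sum. Since the Gram matrix is invertible, it follows that it is a real multiple of a rational matrix. Hence the torus is commensurate.

The integral form $2\theta k\cdot l$ is primitive, so by the Smith normal form it takes every integer value. Eq.(9) now gives $\delta(q\theta)\ge\theta\epsilon^q$. Therefore $\theta$ is irrational and $q_j^{-1}\log q_{j+1}$ is bounded. This completes the assertions for $(m,n)=(0,1)$.

To reach the full condition (4), we must make the small divisors of all scales act in one coefficient, without cancellation. The following statement does this.

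> **(P)** *Let the torus be commensurate with $\theta$ irrational, and let $m\ne2$ and $(m,n)\ne(0,1)$. There are a positive rational multiple $\omega$ of $\theta$ and an $\varepsilon\in(0,1)$ with the following property. For any word $r_1,\dots,r_I$ in $\{1,2,3\}$, put $\nu_0=1$, $\alpha_0=\varepsilon$ and*
> $$(\nu_i,\alpha_i)=\begin{cases}\big(\nu_{i-1}+1,\ \varepsilon\alpha_{i-1}/\delta(\nu_{i-1}\omega)\big),&r_i=1,\\ \big(r_i\nu_{i-1}+r_i+1,\ \varepsilon\alpha_{i-1}^{r_i}\big),&r_i=2,3.\end{cases}\tag{10}$$
> *Then there are multisets $M_0=E_0$ and $M_i=r_iM_{i-1}+E_i$, with all $|E_i|\le8$, such that $|C(M_I)|\ge\alpha_I$.*

Let us first deduce (4) from (P). Give each element of $E_i$ the amplitude $\rho/(16(i+1)^2)$, adding amplitudes if a vector occurs in several $E_i$. The total is at most $\rho$. Put
$$w_i=\Big(\frac{\rho}{16(i+1)^2}\Big)^8,\qquad W_0=w_0,\qquad W_i=W_{i-1}^{r_i}w_i.$$
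Eq.(7) gives $\alpha_IW_I\le1$ for every finite word. Along an infinite word, the numbers $\beta_i=-\nu_i^{-1}\log(\alpha_iW_i)$ are therefore nonnegative. Since $r_i\nu_{i-1}\le\nu_i$, we have
$$\beta_i\le\beta_{i-1}+\frac{\text{const}\cdot\log(i+1)}{\nu_i}-\mathbf 1_{r_i=1}\frac{\log(1/\delta(\nu_{i-1}\omega))}{\nu_i}.$$
If the runs of consecutive ones in the word have bounded length, then $\nu_i$ grows geometrically. Summing then gives
$$\sum_{i:\,r_i=1}\frac{\log(1/\delta(\nu_{i-1}\omega))}{\nu_{i-1}+1}<\infty.\tag{11}$$

Suppose that $\omega$ is not a Brjuno number, and let $q_j$ now be its denominators. The terms of $B(\omega)$ with $\log q_{j+1}\le\sqrt{q_j}$ have a finite sum, so we discard them. Split the remaining denominators into three sequences by taking every third one. Since $\delta(q_j\omega)<1/q_{j+1}$, one of these sequences satisfies
$$\sum_Q\frac{\log(1/\delta(Q\omega))}{Q+1}=\infty.$$
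After finitely many terms are dropped, its consecutive members $Q<Q'$ are large and obey $\log Q'\ge4^Q$.

For such a pair there is a number $\Pi=2^a3^b$, with integers $a,b\ge0$, such that $Q+5\le Q'/\Pi\le Q+6$. To see this, put $p=Q+6$. Dirichlet's theorem gives $1\le b_0\le p$ such that $b_0\log3$ lies within $1/p$ of $\mathbb Z\log2$. This distance is at least $3^{-p}/2$, because $3^{b_0}$ is not a power of $2$. The multiples $jb_0\log3$, $0\le j\le2\cdot3^p$, therefore meet every arc of length $1/p$ modulo $\log2$. They are all smaller than $\log(Q'/p)$. The interval allowed for $\log\Pi$ has length at least $1/p$, so $\Pi$ exists.

Starting from $Q'$, apply the map $y\mapsto\lfloor(y-r-1)/r\rfloor$ once for each prime factor $r$ of $\Pi$, counted with multiplicity. Each image lies in $[y/r-2,\,y/r]$, so we end in $[Q+1,Q+6]$. In eq.(10), each of these maps is undone by the entry $r$ followed by at most two ones. Hence some word leads from $\nu=Q$ to $\nu=Q'$, begins with a one, and has only short runs of ones. Reach the first $Q$ by ones, and then concatenate these words. The result contradicts eq.(11). So $\omega$, and with it $\theta$, is a Brjuno number.

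We now prove (P) in (1+1) dimensions, where $m\ne0,2$ and so $f_3\ne0$. The idea of placing frequencies so that only prescribed interactions are resonant is familiar from Colliander et al. [17]. Here it is combined with an interpolation argument that rules out cancellation. We use only integer multiples of one vector $k_*\in\Gamma$, so the proof covers these values of $m$ in every dimension.

Identify $jk_*$ with $j$, and put
$$\vartheta=\frac1{2|k_*|^2},\qquad\omega=2\vartheta,\qquad g_r=\vartheta f_r,\qquad D(S)=\vartheta d(S)=\vartheta(|S|-1)+e(S),$$
where $e(S)=\sum_{i<j}k_ik_j$ is taken over the elements of $S$.

Let $K$ be a large integer, and start from $\ell_0=k_0=K$ and $S_0=\{\ell_0\}$. Given $S_j$ with sum $k_j$, choose $s_j\in\{1,2,3\}$ and $\xi_j\in\mathbb Z$, and define
$$\begin{gathered}p_j=1-k_j,\qquad\ell_{j+1}=k_j^2-k_j+\xi_j,\\ S_{j+1}^\mu=\mu(S_j+p_j)+\ell_{j+1}\quad(\mu\ge0),\qquad S_{j+1}=S_{j+1}^{s_j}.\end{gathered}\tag{12}$$
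The multiset $S_j+p_j$ has sum $1$, so the sum of $S_{j+1}$ is $k_{j+1}=\ell_{j+1}+s_j$. We call $\ell_j$ and $p_j$ the modes of level $j$. They are polynomials in $K$ of degree $2^j$, with leading coefficients $1$ and $-1$ respectively. In particular, all modes are distinct for large $K$. A direct calculation gives
$$D(S_{j+1}^\mu)=\mu\Big(\gamma_j+\frac{\mu-1}2\Big),\qquad\gamma_j=\vartheta(|S_j|+1)+e(S_j)+\xi_j.\tag{13}$$
By induction $e(S_j)$ is independent of $K$. Through $\xi_j$, we may give $\gamma_j$ any value in $\vartheta(|S_j|+1)+\mathbb Z$.

Call a multiset $T$ of modes *resonant* if $e(T)$ is independent of $K$. Suppose that $T$ has top level $j+1$, and contains $\ell_{j+1}$ and $p_{j+1}$ with multiplicities $x$ and $y$. We claim that $T$ is resonant exactly when
$$T=S_{j+1}^\mu\ \text{ for some }\mu\ge0,\qquad\text{or}\qquad T=xS_{j+1}^{s_j-1}+yp_{j+1}\ \text{ with }(x-y)^2=x+y.\tag{14}$$

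To prove this, let $T'=\sum_{i\le j}(x_i\ell_i+y_ip_i)$ be the rest of $T$, and let $\kappa$ be its sum. Put $h=x-y$, $s=s_j-1$ and $w=k_{j+1}-1$. Then
$$2e(T)=(h^2-x-y)w^2+2w\,[h(\kappa-xs)+xs]+(\kappa-xs)^2-xs^2-\sum_{t\in T'}t^2.$$
Comparing degrees in $K$, we see that resonance requires $h^2=x+y$, and so $h\ne0$. It then requires $\kappa$ to be constant, that is, $x_i=y_i$ for all $i\le j$.

Put $s_{-1}=0$. Modulo constants, $\ell_i^2+p_i^2\equiv2(k_{i+1}-s_{i-1}k_i)$, and so
$$e(T)\equiv k_{j+1}[h(\kappa-xs)+xs]-\sum_{i\le j}x_i(k_{i+1}-s_{i-1}k_i).$$
The coefficients of $k_1,\dots,k_j$ vanish exactly when $x_{i-1}=s_{i-1}x_i$ for $1\le i\le j$. This means that $T'=\mu(S_j+p_j)$, with $\mu=x_j=\kappa$. The coefficient of $k_{j+1}$ is then $(h-1)(\mu-xs)$. Since $h=1$ forces $(x,y)=(1,0)$, the claim follows. Note that in the second alternative of (14), either $x+y=1$ or $\max(x,y)\ge3$.

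Now let $K\to\infty$. By eq.(6) and induction, each $C(T)$ has a limit $\bar C(T)$, which vanishes unless $T$ is resonant. Iterating eq.(6) writes $\bar C(T)$ as a finite sum over rooted trees whose leaves are the elements of $T$. Each inner vertex carries the multiset $T'$ of the leaves below it, which must be resonant. It contributes $1/D(T')$ times a number independent of the $\xi_j$.

If $s_j=1$, then the only resonant proper part of $S_{j+1}$ that contains $\ell_{j+1}$ is that mode alone. Hence
$$\bar C(S_{j+1})=A_j/\gamma_j,$$
where $A_j$ does not depend on $\xi_j$ or on later choices. We take $s_0=1$ and $M_0=S_1$, so that $A_0=g_3\ne0$. Each entry $1$ of the word adds one step (12) with $s=1$. Each entry $r=2,3$ adds two steps, with $s=r$ and then $s=1$. Let $M_i$ be the multiset reached after the $i$th entry. Then $|M_i|=2\nu_i+1$ and $|E_i|\le6$. If $M_i=S_{j+1}$, then $\gamma_j\in\nu_i\omega+\mathbb Z$ is still free. We show that the free parameters can be chosen successively so that $|A_j|\ge\alpha_i$.

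If the next entry is $1$, then (14) gives
$$A_{j+1}=g_3A_j/\gamma_j+(\text{a term independent of }\gamma_j).$$
Compare the admissible $\gamma_j$ nearest to $0$ with its neighbour of the opposite sign. Their reciprocals differ by at least $1/\delta(\nu_i\omega)$. For one of the two choices, therefore,
$$|A_{j+1}|\ge\frac{|g_3|\,|A_j|}{2\,\delta(\nu_i\omega)}.\tag{15}$$

If the next entry is $r=2$ or $3$, regard $A_{j+2}$ as a function of $\gamma=\gamma_j$ and $\gamma'=\gamma_{j+1}$. By (14), the inner vertices of level above $j$, other than the root, carry one of the following:

- $S_{j+1}^\mu$ with $1\le\mu\le r$, each at most $r$ times in a tree;
- $S_{j+2}^\mu$ with $1\le\mu\le r$, each at most once;
- $3\ell_{j+1}+p_{j+1}$ or $\ell_{j+1}+3p_{j+1}$, for which $D=3\vartheta$ because $\ell_{j+1}=-p_{j+1}$.

By eq.(13), the function
$$P(\gamma,\gamma')=A_{j+2}\prod_{\mu=0}^{r-1}\Big(\gamma+\frac\mu2\Big)^r\Big(\gamma'+\frac\mu2\Big)$$
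is therefore a polynomial of degree at most $9$ in each variable.

At the point $(0,-(r-1)/2)$, the only trees that contribute to $P$ are those containing $S_{j+2}$ and $r$ copies of $S_{j+1}$. These copies use up all modes of level at most $j$. In such a tree, a vertex $S_{j+2}^\mu$ has as its children one $S_{j+2}^{\mu-a}$, together with $a\ge1$ copies each of $S_{j+1}$ and $p_{j+1}$. Define
$$Y_0=1,\qquad\mu\Big(\gamma'+\frac{\mu-1}2\Big)Y_\mu=\sum_{a=1}^\mu\frac{g_{2a+1}}{(a!)^2}Y_{\mu-a},\qquad\kappa_r=g_3\operatorname*{Res}_{\gamma'=-(r-1)/2}Y_r.$$
Then $P(0,-(r-1)/2)$ is a fixed nonzero multiple of $\kappa_rA_j^r$. The number $\kappa_r$ is a polynomial in $\vartheta$, and its top term is a nonzero multiple of $(\vartheta f_3)^{r+1}$. We can therefore choose $k_*$ at the outset so that $\kappa_2\kappa_3\ne0$.

Let each of $\gamma$ and $\gamma'$ range over its ten admissible values in $[1,11)$. Lagrange interpolation bounds $|P(0,-(r-1)/2)|$ by an absolute constant times the largest $|A_{j+2}|$ on this grid. For one choice, therefore,
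$$|A_{j+2}|\ge\varepsilon|A_j|^r,\tag{16}$$
where $\varepsilon>0$ depends only on $m$ and $\vartheta$.

Decrease $\varepsilon$ so that $\varepsilon\le|g_3|/2$ and $\varepsilon<1$. Eqs.(15) and (16) then give $|A_j|\ge\alpha_I$ at the end of the word. Choosing the last $|\gamma_j|\le1/2$ gives $|\bar C(M_I)|\ge2\alpha_I$, and (P) follows by taking $K$ large.

It remains to treat $m=0$ in (2+1) and higher dimensions. Here $G=-z^2$ has no cubic term, and we use nearly orthogonal wave vectors instead. Since the torus is commensurate, $\Gamma$ contains orthogonal vectors $e_1,e_2$ with $|e_2|^2=\lambda|e_1|^2$ for some positive integer $\lambda$. Identify their integer span with $\mathbb Z^2$, and put
$$\langle(x,y),(x',y')\rangle=xx'+\lambda yy',\qquad J(x,y)=(-\lambda y,x).$$
Then $\langle Jk,k\rangle=0$ and $J^2=-\lambda$. With $\vartheta=1/(2|e_1|^2)$, $\omega=2\vartheta$ and $D=\vartheta d$, we have
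$$D(T+T')=D(T)+D(T')+\vartheta+\langle k_T,k_{T'}\rangle,\tag{17}$$
and $D=0$ on single modes.

Given the word and a large $K$, we shall construct a finite family of multisets. Each member is either a single mode or the union of two different earlier members, which we then call a *matched* pair. The successive unions increase in size, and the family has two properties.

(i) $|D|\le D_*$ on the family, with $D_*$ independent of the word and of $K$.

(ii) $|\langle k_T,k_{T'}\rangle|\ge K$ for every unmatched pair of members, including $T=T'$.

These properties determine the coefficients as $K\to\infty$. All $C(T)$ with $T\subset M_I$ are bounded, because $|D(T)|\ge\delta((|T|-1)\vartheta)$. If $T$ is not a member, then $C(T)=O(1/K)$ by induction on $|T|$. Indeed, either $T$ is the union of an unmatched pair, so that $|D(T)|\ge K-O(1)$, or every product in eq.(6) has a factor that is not a member. By eq.(17), a member can split into two members only through its own matched pair. Hence, for matched pairs,
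$$C(T+T')=-\frac{2\vartheta\,C(T)C(T')}{D(T+T')}+O(1/K).\tag{18}$$

The construction uses two operations on a current member $S$, whose sum $k$ will always satisfy $\langle k,k\rangle\ge2K$. Let $\tau(k)$ be the positive generator of the group $\langle k,\mathbb Z^2\rangle$.

A *turn* adjoins a new mode $k'-k$ to $S$, giving $S'$ with sum $k'$. Choose integer coordinates $(h,s)$ on $\mathbb Z^2$ in which $\langle k,\cdot\rangle=\tau(k)h$. There are two kinds of turn.

- In a *sharp turn*, $\tau(k)=1$ and $k'=(h,s)$ is primitive. We choose $h$ so that $|D(S')|=\delta(|S|\vartheta)$. Then $\tau(k')$ divides $\lambda$.
- In a *$\Lambda$-turn*, $k'=\Lambda\kappa$, where $\kappa=(h,s)$ is primitive and congruent modulo $\lambda$ to $e_1$. We choose $h$ in its residue class so that $|D(S')|\le\Lambda\lambda\tau(k)$. Then $\tau(\kappa)=1$.

In both cases $h\ne0$ when $K$ is large, and the Chinese remainder theorem gives infinitely many admissible $s$. Thus $k'$ may be taken arbitrarily far along a line $\langle k,k'\rangle=\langle k,k\rangle+O(1)$. This line has direction $Jk$ and misses the origin.

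An *$r$-fold copy*, for $r=2,3$, follows a $\Lambda$-turn with $\Lambda=\lambda(\lambda+1)$. Put $\sigma_1=1$ and $\sigma_{i+1}=\sigma_i+1/(\lambda\sigma_i)$, so that $\lambda\sigma_2=\lambda+1$. Define
$$U_1=\{Jk\},\qquad V_i=U_i+S,\qquad t_i=-k+\frac{Jk}{\lambda\sigma_i},\qquad U_{i+1}=V_i+t_i,$$
and stop at $V_r$, which becomes the current member. The modes $t_1,t_2$ are integral. The sums of $U_i$ and $V_i$ are $\sigma_iJk$ and $k+\sigma_iJk$, and
$$\langle k+\sigma_iJk,\,t_j\rangle=(\sigma_i/\sigma_j-1)\langle k,k\rangle.$$
Among $S$ and the new members, the matched pairs therefore have scalar product zero. Every other product is a fixed nonzero multiple of $\langle k,k\rangle$. The final sum is $R_0\kappa$, where $R_0=\Lambda(1+\sigma_rJ)$ is an integer matrix. Since $\langle R_0\kappa,R_0v\rangle=\det R_0\,\langle\kappa,v\rangle$, the value $\tau(R_0\kappa)$ divides $\det R_0$.

Start from the mode $(1,K)$ and make a $1$-turn to obtain $M_0$. For an entry $1$ of the word, make a sharp turn and then a $1$-turn. For an entry $r=2,3$, make a $\lambda(\lambda+1)$-turn, an $r$-fold copy and two $1$-turns. Then $|M_i|=2\nu_i$ and $|E_i|\le8$, and the sum of each $M_i$ has $\tau=1$. All values of $\tau$ at the start of a turn are bounded in terms of $\lambda$, so (i) holds.

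To obtain (ii), let $\mathcal R$ consist of the identity and the finitely many matrices $R=x+yJ$ for which $Rk$ is the sum of a new member in a copy. The latter all have $y\ne0$. After each turn, with resulting sum $k$, we maintain the condition
$$\langle RJk,v\rangle\ne0\quad\text{for all }R\in\mathcal R\text{ and the sums }v\text{ of all other members so far}.\tag{19}$$
The case $R=1$ of (19) also holds for the result of a copy. This follows from (19) before the copy and from the directions of the sums listed above. That case suffices, because the turn after a copy is never followed directly by another copy.

Consider a turn from $k$ to $k'$, together with the copy that follows it, if there is one. The new sums are $k'-k$ and vectors $Rk'$ with $R\in\mathcal R$. Their scalar products behave as follows when $|s|\to\infty$.

- Their products with the earlier sums $v\ne k$ are nonconstant affine functions of $s$, by (19).
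- The product $\langle k'-k,k\rangle$ belongs to a matched pair, and $\langle k',k\rangle\ge K$. For $R\ne1$, the product $\langle Rk',k\rangle$ is nonconstant because $y\ne0$.
- For any nonzero $Z=x+yJ$, the polynomial $\langle Zk',k'-k\rangle$ is nonconstant. It is quadratic in $s$ if $x\ne0$, and linear otherwise.
- The product $\langle k'-k,k'-k\rangle$ and the unmatched products among the $Rk'$ grow quadratically.

For large $|s|$ the new modes are therefore distinct from each other and from the old ones, and (ii) persists. Condition (19) for $k'$ excludes only finitely many $s$. For $v=k'-k$ this follows from the third item. For an earlier $v$ it holds because the line on which $k'$ moves misses the origin.

Finally, apply eq.(18) along the construction. In the leading term, a sharp turn from $M_i$ multiplies the modulus of the coefficient by $2\vartheta/\delta(\nu_i\omega)$. Every other union contributes a factor of at least $2\vartheta/D_*$, and each entry of the word involves a bounded number of unions. For a suitable $\varepsilon$ independent of the word, the leading term of $|C(M_I)|$ is thus at least $2\alpha_I$. Taking $K$ large proves (P), and completes the proof of the main result.

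In summary, $m=2$ is the only value for which eq.(1) can be linearized on every torus. For every other $m$, both the linearizing transformation and the infinite dimensional symmetry algebra survive in nonlocal form on the tori satisfying (C), a condition that does not involve $m$. On a rectangular torus with sides $L_1,L_2$, for instance, they exist precisely when $L_1^2/L_2^2$ is rational and $L_1^2/\pi^2$ is a Brjuno number. Thus a square of side $2^{5/4}\pi$ admits them for all $m$, while a square of side $2\pi$ admits them only for $m=2$. The necessity proof uses only Cauchy bounds such as (7), so it also applies to conjugacies that are holomorphic in the supremum norm. It does not apply to Sobolev norms, which penalize the large frequencies used here. Necessity of (4) in those norms, and for the classical Fisher equation in (1+1) dimensions, is left open.

**References**

[1] Grimson M J and Barker G C 1994 *Phys. Rev. E* **49** 1680

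[2] Wang X Y, Fan S and Kyu T 1997 *Phys. Rev. E* **56** R4931

[3] Bindu P S, Senthilvelan M and Lakshmanan M, Singularity structure, symmetries and integrability of generalized Fisher type nonlinear diffusion equation, arXiv:nlin/0405042

[4] Bindu P S, Senthilvelan M and Lakshmanan M, On the integrability, Bäcklund transformation and symmetry aspects of a generalized Fisher type nonlinear reaction-diffusion equation, arXiv:nlin/0405044

[5] Cosgrove C M 1993 *Stud. Appl. Math.* **89** 95

[6] Nikolenko N V 1986 *Russian Math. Surveys* **41**(5) 63

[7] Zehnder E 1978 *Manuscripta Math.* **23** 363

[8] Procesi M and Stolovitch L, About linearization of infinite-dimensional Hamiltonian systems, arXiv:2108.00060

[9] Massetti J E, Procesi M and Stolovitch L, Invariant sets through resonant normal form for infinite dimensional holomorphic vector fields, arXiv:2511.04379

[10] Brjuno A D 1971 *Trans. Moscow Math. Soc.* **25** 131

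[11] Yoccoz J-C 1995 *Astérisque* **231** 3

[12] Dudko D, Luo Y and Zhang R, Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials, arXiv:2610.37468

[13] Geyer L, Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type, arXiv:2612.29380

[14] Davie A M 1994 *Nonlinearity* **7** 219

[15] Carletti T and Marmi S, Linearization of analytic and non-analytic germs of diffeomorphisms of $(\mathbb C,0)$, arXiv:math/0003105

[16] Cremer H 1928 *Math. Ann.* **98** 151

[17] Colliander J, Keel M, Staffilani G, Takaoka H and Tao T 2010 *Invent. Math.* **181** 39
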